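\documentclass[10pt]{iopart}
\begin{document}
\title[Effective Barriers Near The Glass Transition]
{Size And Time Dependence Of The Effective Free Energy Barriers Of Simple Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ``microcanonical'' Monte Carlo dynamics of Dasgupta and Valls is studied analytically for the discretized Ramakrishnan-Yussouff free energy of hard spheres. We consider any minimum that lies a finite amount per particle above the global one, with a slightly blurred initial condition. We prove that an arbitrarily small free energy increment per particle carries the system to basins that are deeper by a finite amount per particle. The time required is independent of the volume for random updating, and polynomial in it for sequential updating. The effective barrier per particle therefore vanishes in the limit of large size and long time, at every packing fraction below unity. Neither its Vogel-Fulcher growth nor the ``putting green'' form of the landscape survives this limit. For a fixed sample of $L^3$ sites with nondegenerate saddle points, the effective barrier is shown to approach the true one as $t^{-\alpha}$, with $\alpha=2/L^3$.
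\end{abstract}

\section{Introduction}
\label{sec:intro}

The relaxation time of a supercooled liquid grows by many orders of magnitude over a narrow range of temperature or density. This growth is often attributed to trapping in ``glassy'' local minima of a free energy functional of the time-averaged density. In the mean-field models that motivate this description~\cite{ktw}, the barriers between minima are proportional to the size of the system. It is important to know how much of that structure remains when the interactions have finite range.

Dasgupta and Valls (DV) addressed this question numerically~\cite{dv98,dv99,dv00} for hard spheres of diameter $\sigma$, using the Ramakrishnan-Yussouff (RY) functional~\cite{RY} on a mesh of $L^3$ sites. Their Monte Carlo (MC) procedure, a relative of the lid method~\cite{lid}, accepts every move that keeps the free energy per particle within $\Delta f$ of its value at the starting minimum. The effective barrier $\Delta f_c$ is the increment for which a transition occurs within time $t$ with probability $1/2$. For $L=12$ and $15$, their data were described by
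\begin{equation}
\Delta f_c=\Delta f_0+c(n^*)\,t^{-\alpha},\qquad
\Delta f_c=a+b/(n_c^*-n^*).
\label{fits}
\end{equation}
Here $n^*=\rho_0\sigma^3$ is the dimensionless density of the liquid, $\alpha$ lies between $0.25$ and $0.40$, and $n_c^*\simeq1.225$ is close to random close packing. The second form is the Vogel-Fulcher law, which DV traced to the growing difficulty of finding paths between minima. They also found that different minima are left at nearly the same absolute free energy, like holes in a putting green. They left the role of finite-size effects open. Glassy minima have since been obtained on much larger meshes~\cite{ckd}, but we know of no analytic determination of $\Delta f_c$.

A well-known droplet argument~\cite{bm,bk,kl} shows that a minimum lying extensively above the ground state can be left over a barrier of finite height. This does not decide the behavior of $\Delta f_c$, which measures how long it takes to \emph{find} such a path. Holley's theorem~\cite{holley} excludes permanent metastability for translation-invariant states of spin systems coupled to a heat bath. The DV dynamics, however, has no bath and is governed by a global constraint. Dynamics with such constraints can have entropic barriers, as shown recently for another model~\cite{as}.

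Here we obtain the asymptotic behavior of $\Delta f_c$ in two regimes. Our main result is that it tends to zero when $L$ and $t$ are both large, uniformly in the density. With random updating it is at most $C[\ln\min(t,L)]^{-\gamma}$ for some $\gamma>0$. Thus there is no extensive barrier, either energetic or entropic, around a glassy minimum. The proof shows that the small vibrations of the density field supply the free energy needed to form a droplet, and that the free energy released by the droplet more than repays the entropy they lose. Our second result is the exact value of the exponent $\alpha$ at fixed $L$.

\section{Model and Methods}
\label{sec:mm}

We use a periodic cubic mesh with $M=L^3$ sites and fixed spacing $h<\sigma$. The mass at site $i$ is $\rho_i\ge0$, and its value in the uniform liquid is $\rho_l=\rho_0h^3$. With $\delta\rho_i=\rho_i-\rho_l$ and $k_BT=1$, the free energy is
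\begin{equation}
F=\sum_ie_i,\qquad
e_i=\rho_i\ln(\rho_i/\rho_l)-\delta\rho_i+\frac12\,\delta\rho_i\sum_j\phi_{ij}\,\delta\rho_j .
\label{ry}
\end{equation}
We write $N=\rho_lM$ and $f=F/N$, and denote the global minimum of $F$ by $F_{min}=Nf_{min}$. The kernel $\phi_{ij}$ is minus the Percus-Yevick direct correlation function~\cite{hm}. It vanishes outside the core, and for $x=r_{ij}/\sigma<1$ it equals
\[
\frac{(1+2\eta)^2(1+\eta x^3/2)-6\eta(1+\eta/2)^2x}{(1-\eta)^4},\qquad \eta=\pi n^*/6 .
\]
For $\eta<1$ this is positive and decreasing in $x$. We use only that $\phi$ is symmetric, translation invariant and of range $\sigma$, and that $0\le\phi_{ij}\le\phi_0\equiv\phi_{ii}$. We set $\Phi=\sum_j\phi_{ij}$. The density is restricted to an arbitrary closed interval inside $0<n^*<6/\pi$. The letters $C$ and $c$ denote positive constants that may change from line to line. Unless otherwise stated, they do not depend on $L$, $\Delta f$, the starting minimum, or the density within this interval.

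Let $\hat\rho_i$ minimize $F$ over $\rho_i$ with all other variables fixed. Let $r_i$ be the free energy released by this relaxation, and set $S=\sum_ir_i$. Since $\partial^2F/\partial\rho_i^2=1/\rho_i+\phi_0$,
\begin{equation}
r_i\ge\frac{\phi_0}{2}(\rho_i-\hat\rho_i)^2 .
\label{conv}
\end{equation}
The value $\hat\rho_i$ solves $\ln(\hat\rho_i/\rho_l)+\phi_0\hat\rho_i+w_i=\rho_l\Phi$, where $w_i=\sum_{j\ne i}\phi_{ij}\rho_j\ge0$. Hence $\hat\rho_i\le\rho_+\equiv\rho_l\Phi/\phi_0$. If all masses within distance $\sigma$ are at most $\rho_++1$, then also $\hat\rho_i\ge2\rho_-\equiv\rho_l\exp[-\Phi(\rho_++1)]$. In particular, all the $\rho_i$ lie in $[2\rho_-,\rho_+]$ at a stationary point of $F$.

We call a set of sites $\zeta$-\emph{quiet} if $r_k\le\zeta$ for every $k$ within distance $\sigma$ of it. For small $\zeta$, these surrounding masses are at most $\rho_++1$, and on the set itself
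\begin{equation}
\rho_-\le\rho_i\le\rho_++1,\qquad|\partial F/\partial\rho_i|\le C\sqrt\zeta .
\label{quiet}
\end{equation}

The dynamics starts near a minimum $\rho^0$ with free energy $F_0=Nf_0$ and total mass $m\le\rho_+M$. An update at site $i$ selects a random partner $j$ within distance $\sigma$ and proposes to divide $\rho_i+\rho_j$ between the two sites uniformly at random. The proposal is accepted if $F$ remains below $F_{max}=F_0+N\Delta f$. Time is measured in MC steps per site (MCS). The sites are visited either at random or, as in~\cite{dv00}, sequentially. The motion takes place in the part $K$ of the simplex $\sum\rho_i=m$ where $F\le F_{max}$. Volumes and integrals refer to Lebesgue measure on this simplex, whose total volume is $m^{M-1}/(M-1)!\le e^m$. We call $F_{max}-F$ the \emph{slack}. If a mass $u$ is transferred between two sites, then
\begin{equation}
\frac{d^2F}{du^2}=\frac1{\rho_i}+\frac1{\rho_j}+2(\phi_0-\phi_{ij})\ge\frac4{\rho_i+\rho_j}.
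\label{line}
\end{equation}
Thus every accepted move is a straight segment contained in $K$.

We depart from DV in blurring the initial condition. It is drawn uniformly from the points of the simplex with $|\rho_i-\rho_i^0|\le\delta$ for all $i$, where $\delta=c_1\sqrt{\Delta f}$ and $c_1$ is any sufficiently small constant. For small $\Delta f$ this set lies in $K$, because $F\le F_0+(\Phi+1/\rho_-)M\delta^2/2$ on it. A sum of $M-1$ independent uniform variables on $[-\delta,\delta]$ is symmetric and unimodal, so the volume of the set is at least $(2\delta)^{M-1}/(M-1)\ge\delta^M$. The updates preserve Lebesgue measure. The probability density $\psi$ of the configuration therefore satisfies $\psi\le\delta^{-M}$ at all times.

Basins are assigned by a quench in which the sites are relaxed one at a time, in repeated sweeps. Let $F_q(\rho)$ be the limiting free energy. The only property of the quench that we need is
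\begin{equation}
F(\rho)-F_q(\rho)\ge c_0S(\rho),\qquad c_0=(\phi_0/\Phi)^2 .
\label{quench}
\end{equation}
To prove it, let $q_j$ be the free energy released at site $j$ in the first sweep. By (\ref{conv}), $\rho_j$ changes by at most $(2q_j/\phi_0)^{1/2}$. Since $\partial r_i/\partial w_i=\rho_i-\hat\rho_i$, the same inequality shows that $\sqrt{r_i}$ is Lipschitz in $w_i$ with constant $(2\phi_0)^{-1/2}$. Hence $\sqrt{r_i}\le\sum_j\phi_{ij}\sqrt{q_j}/\phi_0$. Squaring and summing gives $c_0S\le\sum_jq_j$, which implies (\ref{quench}). Following~\cite{dv98}, $P(\Delta f,t)$ is the probability of a transition to another basin within time $t$, and $\Delta f_c$ is the infimum of the increments for which $P\ge1/2$.

Our estimates are expressed through the Dirichlet form of the dynamics. For a pair of sites $e$, let
\[
{\cal E}_e(g)=\frac12\int_Kd\rho\;\Big\langle[g(\rho')-g(\rho)]^2\Big\rangle,
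\]
where $\rho'$ is the outcome of an update of this pair. Let ${\cal E}_i$ be the average of ${\cal E}_e$ over the partners of $i$, and ${\cal E}=\sum_i{\cal E}_i$. The sum of ${\cal E}_e$ over nearest-neighbor bonds is at most $C{\cal E}$. On each line, a pair update is a convex combination of the identity and the average over the allowed interval. The transition operator $T_i$ of site $i$ is therefore symmetric, with $0\le T_i\le1$, and ${\cal E}_i(g)=(g,(1-T_i)g)$. We use three standard tools.

The first is entropy production, as in~\cite{holley,miclo}. For $X\ge0$ with $\langle X^2\rangle=1$, one has $\langle X^2\ln X^2\rangle\ge2-2\langle X\rangle\ge1-\langle X\rangle^2$. Apply this to the transition probabilities of a symmetric Markov operator $0\le T\le1$, with $g=\sqrt\psi$. It shows that one step lowers $H=\int\psi\ln\psi$ by at least $(g,(1-T^2)g)\ge(g,(1-T)g)$. The total decrease of $H$ is at most $M[\ln(1/\delta)+\rho_+]$. For random updating $T=M^{-1}\sum_iT_i$, so the average of ${\cal E}$ over the first $t$ MCS obeys
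\begin{equation}
\overline{{\cal E}(\sqrt\psi)}/M\le5\,[\ln(1/\delta)+\rho_+]/\tilde t,
\label{ent}
\end{equation}
with $\tilde t=t$.

For sequential updating, (\ref{ent}) holds with $\tilde t=t/M^2$, by an argument of the kind used in~\cite{gm}. Let $g_i$ be $\sqrt\psi$ after the $i$th update of a sweep, $d_i$ the decrease of $H$ in that update, and $d=\sum d_i$. Then ${\cal E}_i(g_{i-1})\le d_i$, and the triangle inequality gives $\|g_i-g_{i-1}\|^2\le2{\cal E}_i(g_{i-1})\le2d_i$. Hence, for every $k$ in the sweep,
\[
{\cal E}_i(g_k)\le2{\cal E}_i(g_{i-1})+2\|g_k-g_{i-1}\|^2\le2d_i+4Md .
\]
Summing over $i$ gives ${\cal E}(g_k)\le5M^2d$, as required.

The second tool concerns \emph{boxes}. A box of side $\ell$ is obtained from a configuration by transferring amounts in $[0,\ell]$ along each of the $n$ bonds of a tree. The variance for a product measure is at most the sum of the mean one-coordinate variances (the Efron-Stein inequality~\cite{es}). For a box $B\subset K$ with bounded masses, this gives
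\begin{equation}
\int_B(g-g_B)^2\le\frac C\ell\sum_{e\in{\rm tree}}{\cal E}_e(g).
\label{box}
\end{equation}
Here $g_B$ is the mean over $B$, and all integrals are taken in the $n$-dimensional plane of the box. Suppose that two boxes of comparable side overlap in a fixed fraction of their volume. Their means then differ by at most $C\ell^{-(n+1)/2}(\sum{\cal E}_e)^{1/2}$. If a set $G$ is covered by a bounded, connected family of such boxes of fixed size, it follows that
\begin{equation}
\int_G\int_G[g(\rho)-g(\rho')]^2\le C\sum_{e\in{\rm tree}}{\cal E}_e(g).
\label{chain}
\end{equation}

The third tool is a transport inequality. Suppose that each $\rho\in X$ is sent to a random $\rho'\in Y$, and that the image of Lebesgue measure on $X$ has density at most $p$. Writing $\|g\|_X$ for the $L^2$ norm on $X$, the triangle inequality gives
\begin{equation}
\|g\|_X\le\sqrt p\,\|g\|_Y+\Big(\int_X\big\langle[g(\rho')-g(\rho)]^2\big\rangle\Big)^{1/2}.
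\label{transport}
\end{equation}
The random maps used in this inequality are devices of the proof and do not alter the dynamics.

\section{Results}
\label{sec:res}

We begin with large samples.

\medskip\noindent{\bf Theorem 1.} {\it For every $\epsilon>0$ there are constants $\kappa>0$ and $C$ with the following property. Let $f_0\ge f_{min}+\epsilon$, and let $\Delta f>0$ be smaller than a constant. Then the mean fraction of the first $t$ MCS spent in configurations with $F_q\ge F_0-\kappa N$ is at most
\begin{equation}
\exp\big(C\Delta f^{-1/\gamma}\big)\,\big(1/\tilde t+1/L^3\big).
\label{main}
\end{equation}
Here $\gamma>0$ depends only on $h/\sigma$, and $\tilde t$ equals $t$ for random and $t/L^6$ for sequential updating. Consequently, once $\tilde t$ and $L$ exceed a constant,
\begin{equation}
\Delta f_c\le C\,[\ln\min(\tilde t,L)]^{-\gamma}.
\label{log}
\end{equation}
Suppose in addition that $F-F_0\ge D\sum_i(\rho_i-\rho_i^0)^2$ throughout the part of the initial basin that lies in $K$, with $D>0$ fixed. Then the fraction of time spent in that basin obeys (\ref{main}) with $\gamma=1$, and so (\ref{log}) holds with $\gamma=1$.}

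\medskip
Constants may now depend on $\epsilon$. We may assume that $L$ is large, since otherwise (\ref{main}) is trivial for large $C$. We take $\Delta f\le\kappa\le\epsilon/4$. By (\ref{quench}), a configuration in $K$ with $F_q\ge F_0-\kappa N$ lies in the set $A_1$, where
\[
A_j=\{\rho\in K:\ S\le2j\kappa N/c_0,\ \ F\ge F_0-j\kappa N\},\qquad j=1,2.
\]
On $A_2$ most sites are quiet, while $F\ge F_{min}+\epsilon N/2$. We shall show that a distribution cannot remain on this set without producing entropy at an extensive rate.

\medskip\noindent{\it The reservoir.}
Let $q=\lfloor\sigma/h\rfloor+2$. Choose a family ${\cal P}$ of $\lfloor L/q\rfloor^3$ parallel nearest-neighbor bonds, placed on a cubic array of spacing $q$. Different bonds of ${\cal P}$ do not interact, and $|{\cal P}|\ge\nu M$ with $\nu=(2q)^{-3}$. For $e\in{\cal P}$, let $u_e$ be the displacement from the minimum of $F$ along the line of transfers on $e$. The position of this minimum does not depend on the other $u_{e'}$. The $u_e$, the total masses of the bonds and the remaining $\rho_i$ thus form a coordinate system with unit Jacobian.

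Fix a small $\theta>0$. Call a bond of ${\cal P}$ \emph{warm} if its mass is at most $4\rho_+/\nu$ and $|u_e|\ge\sqrt\theta$. Let $Z$ be the set of configurations in which fewer than a quarter of the bonds of ${\cal P}$ are warm. At most a quarter of the bonds can violate the condition on the mass. In $Z$, therefore, at least $k=\lceil|{\cal P}|/2\rceil$ bonds have $|u_e|<\sqrt\theta$. These bonds can be chosen in at most $2^M$ ways. After each of them is merged into one variable, the remaining coordinates fill a simplex of volume at most $e^m$. Hence
\begin{equation}
{\rm vol}(Z)\le2^M(2\sqrt\theta)^ke^m\le C^M\theta^{\nu M/4}.
\label{cold}
\end{equation}

Now let $g$ vanish outside $A_2$. Write $I(s)$ for its $L^2$ norm on the set where the slack is at least $s$, and put $J=[{\cal E}(g)/M]^{1/2}$. The function $I(s)$ is nonincreasing. We claim that, for small $\kappa$,
\begin{eqnarray}
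I(s)\le C\,I(s+c_2\theta)+C\theta^{-1/4}J+\|g\|_Z,\qquad&s\ge0,\label{cool}\\
I(s+c_3\kappa)\le\frac12\,I(s)+C\kappa^{-1/4}J,&s\ge0,\label{heat}\\
I(s)\le C_1\,I(s+1)+CJ,&s\ge s_0 .\label{drop}
\end{eqnarray}
The constants are independent of both $\theta$ and $\kappa$. The three inequalities describe cooling the reservoir, heating it, and forming a droplet.

\medskip\noindent{\it Cooling.}
For $\rho\notin Z$, choose a warm bond at random and replace $u_e$ by a uniform variable between $u_e/4$ and $u_e/2$. By convexity, this releases at least half of the excess of $F$ over its minimum on the line. By (\ref{line}), the amount released is at least $c_2\theta$. On each line, the image of Lebesgue measure has density at most $\int_{2u}^{4u}4\,dv/v=4\ln2$. Each bond is chosen with probability at most $4/|{\cal P}|$, so (\ref{transport}) applies with $p=16\ln2$. The transferred mass has probability density at most $4/\sqrt\theta$, and the mass of the bond is bounded. The last integral in (\ref{transport}) is therefore at most $C{\cal E}/(M\sqrt\theta)$. This proves (\ref{cool}).

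\medskip\noindent{\it Heating.}
On $A_2$ we have $S\le C\kappa M$. At least half of the bonds of ${\cal P}$ are therefore $\zeta$-quiet when $\zeta$ is a sufficiently large multiple of $\kappa$. By (\ref{quiet}) and (\ref{line}), these bonds have $|u_e|\le\ell\equiv C\sqrt\kappa$. Choose one of them at random and redraw $u_e$ uniformly in $[-8\ell,8\ell]$. For small $\kappa$ both masses remain above $\rho_-/2$. The curvature is then bounded, and $F$ rises by at most $c_3\kappa$. On each line the image has density at most $1/8$, and each bond is chosen with probability at most $2/|{\cal P}|$. Thus $p=1/4$. The last integral in (\ref{transport}) is at most $C{\cal E}/(M\ell)$, which proves (\ref{heat}).

\medskip\noindent{\it Forming a droplet.}
This step is a quantitative form of the argument of~\cite{bm}, adapted to conserve mass. For each site $x$, let $Q_x$ and $\Lambda_x$ be cubes centered at $x$, with sides $R$ and $R'\gg R$ in mesh units. We choose $R$, $R'$, a quietness threshold $\zeta$, and $\kappa$, in this order. Define
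\[
Y_x=R^{-3}\sum_{i\in Q_x}e_i-F_{min}/M .
\]
On $A_2$, the average of $Y_x$ over $x$ is at least $\epsilon'=\rho_l\epsilon/2$. By (\ref{conv}), $|e_i|\le C(1+\sum_jr_j)$, where $j$ runs over the sites within $\sigma$ of $i$. The fraction of cubes $\Lambda_x$ that are not $\zeta$-quiet is at most $CR'^3\kappa/\zeta$. Their contribution to the average of $|Y_x|$ is at most $C\kappa(1+R'^3/\zeta)$, which is below $\epsilon'/4$ for small $\kappa$. On quiet cubes $|Y_x|\le C$. Hence at least $cM$ sites $x$ have both a quiet $\Lambda_x$ and $Y_x\ge\epsilon'/2$. We call these sites suitable.

A global minimum of $F$ has all its masses in $[2\rho_-,\rho_+]$. By averaging, it contains a cube of side $R$ on which $\sum e_i\le R^3F_{min}/M$. Copy this cube into $Q_x$, for a suitable $x$. Apart from the bulk change, only $O(R^2)$ bounded terms $e_i$ near the surface are affected. The change in $F$ is thus at most $-\epsilon'R^3/2+CR^2$, and we fix $R$ so that this is below $-4$.

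The copy changes the mass by at most $CR^3$. We compensate for this by an equal shift on all sites of $\Lambda_x$ farther than $\sigma$ from $Q_x$. For large $R'$ the shift is smaller than $\rho_-/2$. By (\ref{quiet}), it costs at most $C(R^3\sqrt\zeta+R^6/R'^3)$. We fix $R'$ and $\zeta$ so that this is below $1$. The result differs from $\rho$ only in $\Lambda_x$, has the same total mass, and has free energy at most $F(\rho)-3$.

Consider now all redistributions of the mass within $\Lambda_x$. This mass and the surrounding masses are bounded, so $F$ exceeds $F(\rho)$ by at most a constant $s_0$ on this whole set. The set therefore lies in $K$ whenever the slack is at least $s_0$. Let $G$ be the part of it where all masses in $\Lambda_x$ are at least $\rho_-/4$. It contains both $\rho$ and the configuration just constructed, and the gradient of $F$ along it is bounded. Consequently $F\le F(\rho)-1$ on a subset of $G$ of volume at least $c$.

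Choose a suitable $x$ at random, and then choose $\rho'$ uniformly in this subset. Each $x$ has probability at most $C/M$, and $G$ has bounded volume. The image of Lebesgue measure therefore has bounded density. The set $G$ is convex and can be covered by a bounded number of boxes of fixed size, built on a spanning tree of $\Lambda_x$. We apply (\ref{chain}) and integrate over the variables held fixed. The last integral in (\ref{transport}) is then at most
\[
\frac CM\sum_x\sum_{e\subset\Lambda_x}{\cal E}_e\le C{\cal E}/M .
\]
This proves (\ref{drop}).

\medskip\noindent{\it Closing the cycle.}
Since $C_1$ does not depend on $\kappa$, we can fix $\kappa$ so small that $C_12^{-n_0}\le1/2$, where $n_0=\lfloor1/(c_3\kappa)\rfloor$. Starting from $I(0)=\|g\|$, apply (\ref{cool}) $\lceil s_0/(c_2\theta)\rceil$ times to reach $I(s_0)$. This introduces a factor of at most $e^{C/\theta}$. Next apply (\ref{drop}) $n$ times to reach $I(s_0+n)\le I(n)$. Finally, apply (\ref{heat}) $nn_0$ times to return to $I(0)$. The resulting coefficient of $I(0)$ is at most $e^{C/\theta}2^{-n}$. It is below $1/2$ for some $n\le C/\theta$. Moving this term to the left side and collecting the others, we obtain
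\begin{equation}
\|g\|^2\le e^{C/\theta}\,\big[{\cal E}(g)/M+\|g\|_Z^2\big]
\label{key}
\end{equation}
for every $g$ that vanishes outside $A_2$.

\medskip\noindent{\it Time spent in shallow basins.}
Let $0\le\chi\le1$ be a Lipschitz function of $S/M$ and $F/M$ that equals $1$ on $A_1$ and vanishes outside $A_2$. An update at site $i$ changes $S$ and $F$ by at most $C(1+\sum_j\rho_j^2)$, where $j$ runs over a bounded neighborhood of $i$. Since $\phi_{ij}\ge0$, we have $F\ge\phi_0\sum\rho_j^2/2-\rho_l\Phi m$, and so $\sum\rho_j^2\le CM$ on $K$. It follows that
\[
\sum_i\big\langle[\chi(\rho')-\chi(\rho)]^2\big\rangle\le\sum_i\big\langle|\chi(\rho')-\chi(\rho)|\big\rangle\le C
\]
at every point of $K$. Hence ${\cal E}(\chi\sqrt\psi)\le2{\cal E}(\sqrt\psi)+C$. Setting $g=\chi\sqrt\psi$ in (\ref{key}) gives
\begin{equation}
\int_{A_1}\psi\le e^{C/\theta}\Big[\frac{2{\cal E}(\sqrt\psi)+C}M+\delta^{-M}{\rm vol}(Z\cap\{\chi>0\})\Big].
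\label{prob}
\end{equation}

Take $\theta=c\,\delta^{4/\nu}$ with $c$ small. By (\ref{cold}), the last term in the brackets is then at most $e^{-M}$. Averaging over time and using (\ref{ent}) proves (\ref{main}), with $\gamma=\nu/2$. A run with no transition spends all its time at $F_q=F_0$, so (\ref{main}) also bounds $1-P$. Choosing $\Delta f^{-1/\gamma}$ to be a small multiple of $\ln\min(\tilde t,L)$ gives (\ref{log}).

Under the additional hypothesis, the part of the initial basin in $K$ lies in the ball $\sum(\rho_i-\rho_i^0)^2\le N\Delta f/D$. Multiply $\chi$ by a second Lipschitz cutoff that equals $1$ on this ball and vanishes at twice its radius. Then (\ref{prob}) holds for the probability of the basin, with the constant in the numerator replaced by $C/\Delta f$. In the derivation of (\ref{cold}), the $M-k-1$ remaining coordinates are now confined to a ball of radius $C(M\Delta f)^{1/2}$. Its volume is at most $(C\Delta f)^{(M-k-1)/2}$. The last term of (\ref{prob}) is thus at most $C^M(\theta/\Delta f)^{k/2}\Delta f^{-1/2}$. We may therefore take $\theta=c\,\Delta f$, which gives $\gamma=1$ and completes the proof.

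\medskip
We now turn to long times in a sample of fixed size. Constants may here depend on $L$ and on the minimum. Let $F_1=F_0+N\Delta f_0$ be the level of the lowest saddle points leading out of the well of $\rho^0$, at fixed total mass. Let $W$ be the component of $\{F<F_1\}$ in the simplex that contains $\rho^0$. A transition will now mean entry into another component, so that no quench is involved. The initial density may be any fixed bounded one supported in $W$.

\medskip\noindent{\bf Theorem 2.} {\it Let $W'$ be the closure of $\{F\le F_1\}\setminus\overline W$. Suppose that $\overline W\cap W'$ is a finite, nonempty set of nondegenerate saddle points of index one. Then, for either order of updating and all large $t$,}
\begin{equation}
c\,t^{-2/L^3}\le\Delta f_c-\Delta f_0\le C\,t^{-2/L^3}.
\label{alpha}
\end{equation}

No transition is possible for $F_{max}<F_1$, because moves are segments in $K$. Let $x=F_{max}-F_1$ be small and positive. Near each saddle there are coordinates in which $F=F_1-y_1^2+|y'|^2$, with $W$ on the side $y_1>0$. We call the disc $y_1=0$, $|y'|^2\le x$ a \emph{neck}. Away from the saddles, $\overline W$ and $W'$ are disjoint compact sets, and each point of $K$ is close to just one of them. Label the points of $K$ accordingly there, and by the sign of $y_1$ near the saddles. This label is locally constant off the necks. Every transition thus requires a move that meets a neck.

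On a neck, $F\ge F_1$ and the gradient of $F$ is $O(\sqrt x)$. By (\ref{line}), the allowed interval on any line of transfers through it has length at most $C\sqrt x$. A move that meets a neck therefore starts in a region of volume at most $Cx^{(M-1)/2}$, and is accepted with probability at most $C\sqrt x$. Since $\psi$ remains bounded, $P\le Ctx^{M/2}$. This gives the lower bound in (\ref{alpha}).

For the upper bound, let $\psi$ be the density of the runs that have not yet made a transition. It is bounded uniformly in $x$ and $t$, and vanishes in the other wells. It evolves under the operators $T_i$ restricted to the complement of these wells, which again lie between $0$ and $1$. The derivation of (\ref{ent}) applies with $\|\psi\|^2$ in place of $H$ and $g=\psi$. Hence ${\cal E}(\psi)\le C/t$ at some time before $t$.

Choose a compact connected set $G\subset W$ in the interior of the simplex, so large that $\int_{K\setminus G}\psi\le1/4$ for all small $x$. This is possible because $\psi$ is bounded and the level set $F=F_1$ has zero volume. Let $z$ be one of the saddles, and $v$ a direction of negative curvature pointing into $W$. Using a spanning tree of the whole mesh, place boxes of side $\ell=c(\sqrt x+|u|)$ at the points $z+uv$. Here $-\sqrt x\le u\le u_0$, and $u_0$ is small and fixed. On such a box,
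\[
F\le F_1-c'u^2+C(|u|\ell+\ell^2).
\]
For small $c$, all the boxes therefore lie in $K$. The one at $u=-\sqrt x$ lies in another well, where $\psi=0$. The one at $u=u_0$ lies in $W$, and we may take $G$ to contain it.

These two boxes are joined by an overlapping sequence with a bounded number of members for each doubling of $\ell$. By (\ref{box}), successive means differ by at most $C\ell^{-M/2}{\cal E}^{1/2}$. The sum of these differences is dominated by $\ell\sim\sqrt x$. Together with (\ref{chain}), this gives $\int_G\psi^2\le Cx^{-M/2}{\cal E}(\psi)$. Hence
\[
1-P\le\frac14+C\,(t\,x^{M/2})^{-1/2}.
\]
The right side is below $1/2$ when $x$ is a large multiple of $t^{-2/M}$, which proves (\ref{alpha}).

\section{Discussion}
\label{sec:disc}

Our results decide how far the two forms in (\ref{fits}) can be extrapolated. The bound (\ref{log}) is uniform on any closed range of densities with $\eta<1$, including ranges that contain random close packing. A Vogel-Fulcher divergence of $\Delta f_c$ is thus excluded for minima that remain a finite amount per particle above the global one. Moreover, $\Delta f_c$ tends to zero at each density. The escape level per particle, $f_0+\Delta f_c$, then tends to the depth $f_0$ of each individual minimum, and minima of different depth no longer share a common green. Theorem 1 uses only the stationarity of $\rho^0$. It therefore applies, in particular, to periodic repetitions of the $L=12$ glassy minima of~\cite{dv00}, which lie well above the crystal.

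Theorem 2 confirms that $\Delta f_c$ approaches its limit as a power of $t$. The exponent, however, is fixed by the number of mesh points and not by the density. It equals $1/864$ for $L=12$ and $2/3375$ for $L=15$. The fitted values near $0.35$ cannot be asymptotic under the hypothesis of that theorem, and the intercepts of those fits need not be saddle heights. The theorem also makes the entropic mechanism of DV precise. Just above the lowest saddle, the time needed to find it grows as the inverse $(L^3/2)$th power of the excess free energy.

There is a clear difference from the mean-field scenario~\cite{ktw}, in which a glassy state cannot be left without an extensive increment. Here any positive increment per particle lowers the depth of the occupied basin by at least $\kappa$ per particle, where $\kappa$ does not depend on the increment. The form $\exp(C/\Delta f)$ obtained for $\gamma=1$ suggests that $\Delta f$ acts as a temperature for local rearrangements, and that $N\Delta f_c$ should not be read as the logarithm of a relaxation time.

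Several limitations should be noted. The constants in Theorem 1 are very large and the general value of $\gamma$ is small, so the theorem does not contradict the data at $L=12$ or $15$. The mesh spacing is held fixed, the initial condition is blurred by an amount independent of $L$, and the quench must satisfy (\ref{quench}). We have not proved a lower bound matching (\ref{log}). The growth condition that gives $\gamma=1$ and the nondegeneracy assumed in Theorem 2 have not been verified for particular minima, although the vanishing of $\Delta f_c$ requires neither. Finally, our constants diverge as $\epsilon\to0$. Any true divergence of $\Delta f_c$ in this model would have to involve minima whose free energy per particle approaches that of the global minimum, and the behavior in that limit remains open.

\end{document}
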